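\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Embeddings into minimal spaces.]{Coarse and uniform embeddings into minimal spaces: an elementary proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B. M. Braga proved that a uniform embedding of a Banach space into a minimal Banach space can be replaced by one which is also a coarse embedding, and that a coarse embedding can be replaced by one which is continuous and has uniformly continuous inverse. We give a short, self-contained proof of both statements. It uses neither Gowers' dichotomy nor the Gowers--Maurey theorem, and it needs no index theory, basic sequences or paracompactness. Both embeddings are given by the same formula.
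\end{abstract}

\maketitle

\section{Introduction.}

Banach spaces can be compared at small distances or at large distances, and both comparisons are expressed by the same pair of moduli. For a map $f:X\to Y$ between Banach spaces and $t>0$, put
$$\omega_f(t)=\sup_{\|x-y\|\leq t}\|f(x)-f(y)\|\quad\text{ and }\quad \rho_f(t)=\inf_{\|x-y\|\geq t}\|f(x)-f(y)\|.$$
Uniform continuity of $f$ means that $\omega_f(t)\to 0$ as $t\to 0$. The condition that $\rho_f(t)>0$ for every $t>0$ means that $f$ is injective with uniformly continuous inverse. A \emph{uniform embedding} is a map with both properties. A map is \emph{coarse} if $\omega_f$ takes only finite values, and it is a \emph{coarse embedding} if, in addition, $\rho_f(t)\to\infty$ as $t\to\infty$.

\begin{problem}\label{problem}
Are uniform embeddability and coarse embeddability the same relation between Banach spaces?
\end{problem}

Both implications are listed as open in the recent paper \cite{Da}. The answer is positive for Hilbert space targets, by work of N. Randrianarivony \cite{Ra}, and for the target $\ell_\infty$, by work of N. Kalton \cite{Ka}. C. Rosendal showed that a uniform embedding $X\to Y$ yields a map $X\to\ell_p(Y)$ which is an embedding in both senses (see \cite{Ro1}, Theorem 2). Building on this, B. M. Braga treated \emph{minimal} targets, that is, infinite dimensional spaces $Y$ such that every closed infinite dimensional subspace of $Y$ contains an isomorphic copy of $Y$. Our purpose is to give a simpler proof of his result (\cite{Br}, Theorem 1.2).

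\begin{theorem}[Braga]\label{main}
The following hold for every Banach space $X$ and every minimal Banach space $Y$.
\begin{enumerate}[(i)]
\item If there is a uniform embedding $X\to Y$, then there is a map $X\to Y$ which is both a uniform embedding and a coarse embedding.
\item If there is a coarse embedding $X\to Y$, then there is a continuous, injective coarse embedding $X\to Y$ whose inverse is uniformly continuous.
\end{enumerate}
\end{theorem}

The proof in \cite{Br} first finds an unconditional basic sequence in $Y$. This takes the dichotomy of W. T. Gowers \cite{G}, together with the theorem of Gowers and B. Maurey that no hereditarily indecomposable space is isomorphic to a proper subspace of itself \cite{GM}. Item (i) is then deduced from Lemma 16 of \cite{Ro1}. Item (ii) requires a second construction and an approximation theorem based on paracompactness (see \cite{Br}, Lemma 5.1 and Theorem 1.4).

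A shorter route can be assembled from later work. Rosendal proved (i) whenever $Y\oplus Y$ embeds isomorphically into $Y$ (see \cite{Ro2}, and the introduction of \cite{Ro3}). Minimal spaces have this property by the Gowers--Maurey theorem, which N. de Rancourt \cite{dR} derived from Fredholm theory alone. That route avoids the dichotomy, but it relies on the perturbation theory of semi-Fredholm operators, and it still needs the separate arguments of \cite{Br} for (ii). The proof below needs only the Hahn--Banach theorem, the open mapping theorem and the Neumann series.

Section \ref{linear} contains the linear step, which is a direct proof of the following consequence of \cite{GM}.

\begin{theorem}\label{operators}
On every minimal Banach space $Y$ there are bounded operators $T_n:Y\to Y$, $n\in\N$, such that
$$\Big\|\sum_{n=1}^N T_ny_n\Big\|\geq\max_{n\leq N}\|y_n\|,\quad\text{ for all } N\in\N \text{ and } y_1,\ldots,y_N\in Y.$$
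\end{theorem}

We embed $Y$ into a hyperplane by an operator $T$, and find one subspace on which $T$ is close to a positive scalar and another on which it is close to a negative scalar. Separating subspaces by approximate eigenvalues is the idea of \cite{GM}, and deforming $T$ along the real line in both directions is that of \cite{dR}. The simplification is that we fix a subspace of finite codimension \emph{first} and let the scalar depend on it. Then no kernels appear, and the stability of the index is replaced by the fact that isomorphisms form an open set.

In Sections \ref{strong} and \ref{homeo}, we obtain both items of Theorem \ref{main} from the series
\begin{equation}\label{series}
F(x)=\sum_{n=1}^\infty a_nT_n\big(f(t_nx)\big),\quad\text{ where }\quad a_n=\frac{1}{2^n\|T_n\|\,\omega_f(t_n)}.
\end{equation}
Adding dilations of $f$ in independent copies of $Y$ is Rosendal's method \cite{Ro1,Ro2}. The advantage of the weights in \eqref{series} is that one estimate works for \emph{every} sequence of scales $(t_n)_n$. For (i), we let $t_n$ tend to $0$ quickly. For (ii), we make $f$ continuous by an explicit average and take $t_n=n$.

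\section{Background and notation.}

\subsection{Linear maps.}

Scalars may be real or complex, and $\N=\{1,2,\ldots\}$. Subspaces are closed, operators are bounded and linear, and $T-\lambda$ stands for $T-\lambda\,\mathrm{Id}$. An operator $S$ is \emph{bounded below} if $\|Sx\|\geq c\|x\|$ for some $c>0$ and all $x$. By the open mapping theorem, this happens exactly when $S$ is injective and has closed range. Recall that the sum of a closed subspace and a finite dimensional one is closed.

Among the operators between two given Banach spaces, those which are bounded below form a norm open set, by the triangle inequality. So do the invertible ones, by the Neumann series. The latter also shows that $T-\lambda$ is invertible when $\lambda>\|T\|$.

\subsection{Nonlinear maps.}

Let $f:X\to Y$ be a map between Banach spaces. Cutting a segment into $\lceil s\rceil$ equal pieces gives
\begin{equation}\label{subadd}
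\omega_f(st)\leq(s+1)\,\omega_f(t),\quad\text{ for all } s,t>0.
\end{equation}
Hence uniformly continuous maps are coarse, and a nonconstant coarse map satisfies $0<\omega_f(t)<\infty$ for all $t>0$. Theorem \ref{main} is trivial for $X=\{0\}$, so we assume that $X\neq\{0\}$. Uniform and coarse embeddings of $X$ are then nonconstant.

\section{Independent copies of a minimal space.}\label{linear}

This section is devoted to Theorem \ref{operators}. The two lemmas below take the place of T. Kato's results on semi-Fredholm operators, on which they are modeled (compare \cite{LT}, Propositions 2.c.9 and 2.c.4). In both of them, $Y$ is a Banach space and $T:Y\to Y$ is an operator which is bounded below and not surjective.

\begin{lemma}\label{codim}
For every subspace $W\subset Y$ of finite codimension, there is $\lambda\in[0,\|T\|]$ such that $T-\lambda$ is not bounded below on $W$.
\end{lemma}

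\begin{proof}
Otherwise, $T-\lambda$ is bounded below on $W$ for every $\lambda\geq0$. Let $k$ be the codimension of $W$, and let $c(\lambda)\leq\infty$ be the codimension of $(T-\lambda)W$ in $Y$. We have $c(\lambda)=k$ for $\lambda>\|T\|$. On the other hand, $c(0)>k$, because $TW$ has codimension $k$ in $TY\neq Y$. To reach a contradiction, it suffices to show that $\min\{c(\lambda),k+1\}$ is locally constant on $[0,\infty)$.

Fix $\lambda\geq 0$, and take a subspace $G\subset Y$ of dimension $\min\{c(\lambda),k+1\}$ with $G\cap(T-\lambda)W=\{0\}$. For $\mu\geq0$, define
$$S_\mu:W\oplus G\to Y,\qquad S_\mu(w,g)=(T-\mu)w+g.$$
The operator $S_\lambda$ is injective with closed range, hence bounded below. If $c(\lambda)\leq k$, then $S_\lambda$ is invertible. So $S_\mu$ is invertible for $\mu$ near $\lambda$, which gives $c(\mu)=\dim G=c(\lambda)$. If $c(\lambda)>k$, then $S_\mu$ is still injective for $\mu$ near $\lambda$, which gives $c(\mu)\geq\dim G=k+1$.
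\end{proof}

\begin{lemma}\label{eigen}
There are $\lambda>0$ and an infinite dimensional subspace $E\subset Y$ such that $\|Tx-\lambda x\|\leq\frac{\lambda}{2}\|x\|$, for all $x\in E$.
\end{lemma}

\begin{proof}
Using Lemma \ref{codim} and the Hahn--Banach theorem, choose inductively numbers $\lambda_n\in[0,\|T\|]$ and norm one elements $u_n\in Y$ and $u_n^*\in Y^*$ such that
$$u_n\in\bigcap_{j<n}\ker u_j^*,\qquad\|Tu_n-\lambda_nu_n\|<\frac1n,\qquad u_n^*(u_n)=1.$$
Along a subsequence, $\lambda_n$ converges to some $\lambda\geq0$, and so $Tu_n-\lambda u_n\to0$. As $T$ is bounded below, $\lambda>0$. After passing to a further subsequence and relabeling, we have $\|Tu_n-\lambda u_n\|\leq4^{-n}\lambda$ for all $n$.

Let $x=\sum_nb_nu_n$ be a finite sum. Applying $u_n^*$ gives $|b_n|\leq\|x\|+\sum_{j<n}|b_j|$, so $|b_n|\leq2^{n-1}\|x\|$ by induction. Therefore the $u_n$ are linearly independent, and
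$$\|Tx-\lambda x\|\leq\sum_{n=1}^\infty2^{n-1}4^{-n}\lambda\|x\|=\frac\lambda2\|x\|.$$
Take $E$ to be the closed span of $(u_n)_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{operators}]
By minimality, there is an isomorphic embedding $T$ of $Y$ into one of its hyperplanes. Lemma \ref{eigen}, applied to $T$ and to $-T$, gives $\lambda,\mu>0$ and infinite dimensional subspaces $E_+$ and $E_-$ such that
$$\|Tx-\lambda x\|\leq\frac\lambda2\|x\|\quad\text{ and }\quad\|Ty+\mu y\|\leq\frac\mu2\|y\|,$$
for all $x\in E_+$ and $y\in E_-$. For such $x$ and $y$, put $z=x+y$, $v=\lambda x-\mu y$ and $m=\max\{\|x\|,\|y\|\}$. Then $\|Tz-v\|\leq(\lambda+\mu)m/2$. Since $(\lambda+\mu)x=\mu z+v$ and $(\lambda+\mu)y=\lambda z-v$, we get
$$m\leq\|z\|+\frac{\|v\|}{\lambda+\mu}\leq\Big(1+\frac{\|T\|}{\lambda+\mu}\Big)\|z\|+\frac m2.$$
Thus $\max\{\|x\|,\|y\|\}\leq C\|x+y\|$, where $C=2+2\|T\|/(\lambda+\mu)$.

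By minimality again, there are isomorphic embeddings $A:Y\to E_+$ and $B:Y\to E_-$. Scale them so that $\|Ay\|\geq C\|y\|$ and $\|By\|\geq C\|y\|$ for all $y\in Y$. Then
\begin{equation}\label{square}
\|Ay+By'\|\geq\max\{\|y\|,\|y'\|\},\quad\text{ for all } y,y'\in Y.
\end{equation}
Set $T_n=B^{n-1}A$. As $\sum_{n=1}^NT_ny_n=Ay_1+B\sum_{n=1}^{N-1}T_ny_{n+1}$, the theorem follows from \eqref{square} by induction on $N$.
\end{proof}

\section{Simultaneously uniform and coarse embeddings.}\label{strong}

We now estimate the moduli of the series \eqref{series} and deduce the first half of Theorem \ref{main}. From here on, $Y$ is minimal and $(T_n)_n$ is the sequence given by Theorem \ref{operators}.

\begin{lemma}\label{sum}
Let $f:X\to Y$ be a nonconstant continuous coarse map with $f(0)=0$, and let $(t_n)_n$ be any sequence of positive numbers. Then \eqref{series} defines a continuous coarse map $F:X\to Y$ such that
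\begin{equation}\label{lower}
\rho_F(s)\geq a_n\,\rho_f(t_ns),\quad\text{ for all } s>0\text{ and } n\in\N.
\end{equation}
If $f$ is uniformly continuous, then so is $F$.
\end{lemma}

\begin{proof}
Let $F_n$ be the $n$th term of the series. Then $F_n(0)=0$ and, by \eqref{subadd},
$$\omega_{F_n}(s)\leq2^{-n}\,\frac{\omega_f(t_ns)}{\omega_f(t_n)}\leq2^{-n}(s+1).$$
So the series converges uniformly on bounded sets, $F$ is continuous, and $\omega_F(s)\leq\sum_n\omega_{F_n}(s)\leq s+1$. If $f$ is uniformly continuous, the last sum tends to $0$ as $s\to0$, by dominated convergence. Finally, applying Theorem \ref{operators} to the partial sums and passing to the limit, we obtain
$$\|F(x)-F(y)\|\geq a_n\|f(t_nx)-f(t_ny)\|$$
for all $x,y\in X$ and $n\in\N$. This gives \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $f:X\to Y$ be a uniform embedding, translated so that $f(0)=0$. As $\omega_f(t)\to0$ when $t\to0$, we can choose each $t_n>0$ so small that $a_n\geq n$. The map $F$ of Lemma \ref{sum} is uniformly continuous and coarse. By \eqref{lower},
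$$\rho_F(s)\geq a_1\rho_f(t_1s)>0\quad\text{ and }\quad\rho_F(1/t_n)\geq n\rho_f(1),$$
for all $s>0$ and $n\in\N$. The first inequality shows that $F$ is a uniform embedding. Since $\rho_F$ is nondecreasing and $\rho_f(1)>0$, the second shows that $F$ is a coarse embedding.
\end{proof}

\section{Coarse embeddings with uniformly continuous inverse.}\label{homeo}

To use Lemma \ref{sum} for the second half of Theorem \ref{main}, we need a continuous coarse embedding to start from. As in \cite{Br}, we get it by averaging. Here the weights can be written down directly, because $Y$ is separable: it embeds into the closed span of any linearly independent sequence of its vectors.

\begin{lemma}\label{average}
For every coarse map $g:X\to Y$, there is a continuous map $f:X\to Y$ such that $\|f(x)-g(x)\|\leq\omega_g(1)+1$, for all $x\in X$.
\end{lemma}

\begin{proof}
Let $(y_k)_k$ be a dense sequence in $g(X)$. The sets $X_k=\{x\in X\mid\|g(x)-y_k\|<1\}$ are nonempty and cover $X$. Put
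$$\psi_k(x)=\frac{\max\{0,\,1-\operatorname{dist}(x,X_k)\}}{2^k(1+\|y_k\|)}\quad\text{ and }\quad f(x)=\frac{\sum_k\psi_k(x)y_k}{\sum_k\psi_k(x)}.$$
Both series converge uniformly and $\sum_k\psi_k$ never vanishes, so $f$ is continuous. If $\psi_k(x)>0$, then $x$ is within distance $1$ of a point of $X_k$, and so $\|y_k-g(x)\|\leq\omega_g(1)+1$. The average $f(x)$ satisfies the same bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
A bounded perturbation of a coarse embedding is a coarse embedding. Hence Lemma \ref{average}, followed by a translation, gives a continuous coarse embedding $f:X\to Y$ with $f(0)=0$. Apply Lemma \ref{sum} with $t_n=n$. The map $F$ is continuous and coarse, and it is a coarse embedding because $\rho_F\geq a_1\rho_f$. Given $s>0$, choose $n$ with $\rho_f(ns)>0$. Then $\rho_F(s)\geq a_n\rho_f(ns)>0$. So $F$ is injective and its inverse is uniformly continuous. In particular, $F$ is a homeomorphism onto its image.
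\end{proof}

\begin{remark}
Minimality was used only to obtain \eqref{square} and, in Lemma \ref{average}, separability. Operators satisfying \eqref{square} exist exactly when $Y\oplus Y$ embeds isomorphically into $Y$. So the argument gives (i) for all such $Y$, which is Rosendal's result quoted in the introduction, and it gives (ii) for all such $Y$ which are separable.
\end{remark}

The argument says nothing about spaces which do not contain their squares. A positive answer to the following question would settle one implication in Problem \ref{problem}.

\begin{problem}
Does Theorem \ref{main}(i) hold for every Banach space $Y$?
\end{problem}

\end{document}
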